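\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof that Menu-in-Outcome Descriptions\\ of Deferred Acceptance Need Quadratic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonczarowski, Heffetz, and Thomas proved that a description of Deferred Acceptance (DA) needs quadratic memory if it reads applicants' lists from the top, finds one applicant's menu before seeing her report, and then outputs the whole matching. We give a short proof. In a cyclic market with fixed priorities, the other applicants' lists spell out linearly many matchings, and the remaining applicant can make DA output any one of them. The description has to remember them all.
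\end{abstract}

\section{Introduction}

One way to convince an applicant that a mechanism is strategyproof is to compute her \emph{menu} of attainable institutions without looking at her report, and then give her the one she ranks highest. \citet{GHT}, henceforth GHT, ask whether the familiar algorithm for Deferred Acceptance (DA) can be adjusted to work in this way. Their main impossibility theorem says that it cannot. With $n$ applicants and $n$ institutions, an algorithm that reads lists from the top, finds the menu first, and finishes with the full matching must use $\Omega(n^2)$ bits of memory.

In Section~\ref{sec:main}, we give a simpler proof of this theorem. It rests on one observation:
\begin{quote}
\emph{The other applicants' lists can encode about $n/2$ matchings, each carrying about $n/2$ free bits, so that applicant $i$'s report selects which of these matchings DA outputs.}
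\end{quote}
To find $i$'s menu, the algorithm must read those lists to the end. It does not yet know which matching $i$ will select, so it must store every one.

We keep GHT's outline of showing that the lists must be read and then remembered. What we simplify is the market and its analysis. GHT build two tiers of small cycles with different priorities, trace rejection chains in which an upper cycle sets off a series of lower ones, and recover the input from which cycles have turned. Our market is given by a single cyclic rule. Its one lemma follows from stability and applicant-optimality, and there is nothing to decode, since the outcomes are themselves the stored data. The bound also improves, from about $n^2/16$ bits to about $n^2/4$.

In Section~\ref{sec:menu}, we shorten the proof of GHT's positive result for DA, which identifies the menu. Section~\ref{sec:related} discusses related work, and Section~\ref{sec:discussion} concludes. Appendix~\ref{app:complete} extends the lower bound to complete preference lists.

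\section{Preliminaries}

\subsection{Mechanisms}

There are $n$ applicants and $n$ institutions, to be matched one-to-one. Every agent has a strict, possibly partial, list of agents on the other side, and being unmatched ($\emptyset$) ranks just below the end of the list. Institutions' lists are fixed and are called \emph{priorities}. A matching is \emph{stable} if nobody is matched to an agent missing from their list, and no applicant and institution both prefer each other to their matches.

In DA, unmatched applicants propose down their lists, and each institution holds its best acceptable proposer so far and rejects the others. The lower bound uses only the following classical fact.

\begin{theorem}[\citealp{GS}]\label{thm:GS}
In whatever order proposals are made, DA outputs the same stable matching, and every applicant weakly prefers it to every other stable matching.
\end{theorem}

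\subsection{Descriptions}

We use GHT's model. A \emph{description} is a deterministic algorithm, which may consult the priorities freely. It is \emph{applicant-proposing} if it learns applicants' lists only through queries, where the $j$th query to an applicant returns the $j$th entry of her list, or $\emptyset$ if there is none. Everything it retains is part of its \emph{state}, and its \emph{memory} is the base-$2$ logarithm of the number of states. We do not charge it for keeping its place in each list. It is \emph{linear-memory} if its memory is $O(n\log^\alpha n)$ for some constant $\alpha$.

Given the others' reports, the \emph{menu} of applicant $i$ is the set of institutions that she obtains under some report of her own \citep{Hammond}.

\begin{definition}
A \emph{menu-in-outcome description} of DA for $i$ has three steps.
\begin{itemize}\itemsep0em
\item \textbf{Step (1)} finds $i$'s menu without querying $i$.
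\item \textbf{Step (2)} finds $i$'s match as her highest-listed institution on the menu, or $\emptyset$ if she lists none.
\item \textbf{Step (3)} outputs the entire DA matching, and may query anyone.
\end{itemize}
A \emph{menu description} consists of the first two steps alone.
\end{definition}

\section{A Short Proof of the Impossibility Theorem}\label{sec:main}

We prove GHT's Theorem 5.3, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $n\ge5$, let $m=\lfloor (n-1)/2\rfloor$, and fix an applicant $i$. There are priorities under which every applicant-proposing menu-in-outcome description of DA for $i$ has memory at least $m^2=\Omega(n^2)$. In particular, no such description is linear-memory.
\end{theorem}

\subsection{A Market That Stores \texorpdfstring{$m$}{m} Matchings}

Form disjoint pairs $A_1,\dots,A_m$ of applicants other than $i$, and disjoint pairs $H_1,\dots,H_m$ of institutions, with subscripts read modulo $m$. Leftover agents play no role: such applicants list nothing and have lowest priority, and such institutions are listed by nobody. For $t=1,\dots,m$, say that
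\[
\text{in \emph{round} $t$, the pair $A_k$ \emph{visits} the pair $H_{k+t}$.}
\]

\emph{Priorities.} Each institution ranks later visitors above earlier ones, ordering the two members of a pair in any fixed way. It ranks $i$ immediately below the members of $A_m$. Thus the institutions of $H_t$ rank $i$ just below their round-$t$ visitors.

\emph{Preferences.} A \emph{schedule} is a sequence of matchings $(\mu_1,\dots,\mu_m)$ in which $\mu_t$ matches each $A_k$ with $H_{k+t}$, in either of the two possible ways. There are $2^{m^2}$ schedules. Given a schedule, each paired applicant $d$ reports
\[
\mu_1(d)\succ\mu_2(d)\succ\dots\succ\mu_m(d).
\]
The priorities do not depend on the schedule. Table~\ref{tab:example} shows the case $m=3$.

\begin{table}[ht]
\centering
\caption{The market for $m=3$}\label{tab:example}
\smallskip
\begin{tabular}{cccc@{\qquad\quad}cl}
\toprule
 & Round 1 & Round 2 & Round 3 & & Priorities\\
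\midrule
$A_1$ & $H_2$ & $H_3$ & $H_1$ & $H_1$ & $A_1\succ A_2\succ A_3\succ i$\\
$A_2$ & $H_3$ & $H_1$ & $H_2$ & $H_2$ & $A_2\succ A_3\succ i\succ A_1$\\
$A_3$ & $H_1$ & $H_2$ & $H_3$ & $H_3$ & $A_3\succ i\succ A_1\succ A_2$\\
\bottomrule
\end{tabular}

\smallskip
{\footnotesize\textbf{Note:} Each of the nine visits carries one bit, saying which applicant lists which institution.}
\end{table}

\begin{lemma}\label{lem:select}
For any schedule and any $t$, if $i$ lists just the two institutions of $H_t$, then DA outputs $\mu_t$, leaving $i$ unmatched.
\end{lemma}

\begin{proof}
The matching $\mu_t$ is stable. A paired applicant prefers only institutions that she visits before round $t$, and these prefer their round-$t$ visitors. The institutions of $H_t$ also prefer their round-$t$ visitors to $i$. So by Theorem~\ref{thm:GS}, in the DA outcome,
\begin{equation}\tag{$*$}\label{eq:cap}
\text{every paired applicant has her match from round $t$ or earlier.}
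\end{equation}
These applicants fill all $2m$ paired institutions, so $i$ is unmatched. If $t=1$, we are done. Otherwise, we show for $k=m,m-1,\dots,1$ that $A_k$ is matched with $H_{k+t}$, which proves the lemma.

By stability, both institutions of $H_t$ hold applicants who outrank $i$. By \eqref{eq:cap}, these are their round-$t$ visitors, $A_m$. Now suppose that $A_k$ is matched with $H_{k+t}$. Each institution of $H_{k+t-1}$ is the round-$(t-1)$ entry of a member of $A_k$, who prefers it to her match. By stability, it holds a later visitor. By \eqref{eq:cap}, that visitor is from round $t$, and so belongs to $A_{k-1}$.
\end{proof}

\subsection{The Memory Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the description on the lists given by a schedule. We claim that Step~(1) reads all $m$ entries of every paired applicant's list.

Suppose that it does not read the last entry of $d$. Delete that entry, and let $i$ list $H_m$. Step~(1) runs as before and finds the same menu, so $i$ is still unmatched, as in Lemma~\ref{lem:select}. But $d$ is now unmatched too: by the lemma, DA originally took her to the deleted entry, so the same proposals now exhaust her list. This leaves $2m-1$ applicants for the $2m$ paired institutions. Yet DA fills all of these institutions, since each is someone's first choice. This contradiction proves the claim.

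After Step~(1), then, every query to an applicant other than $i$ returns $\emptyset$. So the output depends only on $i$'s report and on the state at the end of Step~(1). By Lemma~\ref{lem:select}, continuing from that state with the reports $H_1,\dots,H_m$ yields $\mu_1,\dots,\mu_m$, respectively. The state therefore determines the schedule, and there are at least $2^{m^2}$ states.
\end{proof}

\section{A Short Proof of the Menu Description of DA}\label{sec:menu}

GHT's Theorem 3.2 computes the menu using \emph{institution-proposing DA} (IPDA), which is DA with the sides exchanged. They give one proof that assumes DA is strategyproof, and a longer one, in two parts, that does not. The proof below merges those two parts by treating all prefixes of $i$'s list at once. Its ingredients are theirs, including the \emph{lone wolf theorem}: all stable matchings leave the same agents unmatched \citep{MW,Roth}.

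\begin{theorem}\label{thm:menu}
Let $\mu$ be the outcome of IPDA without $i$, and let $M$ be the set of institutions $h$ that prefer $i$ to $\mu(h)$. DA gives $i$ her highest-listed institution in $M$, or $\emptyset$ if she lists none. Hence $M$ is her menu, and this is a menu description of DA.
\end{theorem}

\begin{proof}
For each prefix $L$ of $i$'s list, the following are equivalent:
\begin{enumerate}\itemsep0em
\item[(a)] her DA match under the whole list lies in $L$;
\item[(b)] DA matches her when she reports $L$;
\item[(c)] IPDA matches her when she reports $L$;
\item[(d)] $L$ contains a member of $M$.
\end{enumerate}
The runs in (a) and (b) agree unless and until all of $L$ rejects $i$, which gives (a)$\Leftrightarrow$(b). The lone wolf theorem gives (b)$\Leftrightarrow$(c). For (c)$\Leftrightarrow$(d), consider IPDA with $i$ rejecting everyone. This run ends at $\mu$, so the institutions that propose to $i$ are exactly those in $M$. The run in (c) agrees with it unless and until a member of $L$ proposes to $i$, and from then on she is matched.

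So a prefix contains $i$'s match exactly when it meets $M$, which is the first assertion. Listing any one member of $M$ obtains it, so $M$ is her menu.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is GHT, to whom both theorems and the model are due. Their Appendix~A contains the only earlier proof of the impossibility theorem that we know of. We take from it the read-then-remember outline and the device of deleting the last entry of a list. We use none of its lemmas.

\citet{GT} study how many bits are needed to record the map from one applicant's report to the outcome matching. For DA, they deduce a quadratic bound from GHT's construction. For IPDA, they prove one by a separate construction. As we recall it, that construction also stores bits in pairs of agents moving around a cycle, and we claim no novelty for this encoding. Their IPDA result concerns a different mechanism and does not address when lists must be read, so it does not give Theorem~\ref{thm:main}. Our contribution is to let an extra applicant select the round in applicant-proposing DA, and to derive both the reading and the remembering from that one fact.

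Cyclic markets in which the two sides have opposite preferences go back to the first example of \citet{GS}; see also \citet{BCK}. Doubling the agents of a market is a familiar way to multiply its stable matchings \citep{IL}. The quadratic communication bounds of \citet{GNOR} vary the preferences of both sides, so they do not apply when priorities are fixed and freely available.

\section{Discussion}\label{sec:discussion}

GHT interpret quadratic memory as the bookkeeping needed to track on the order of $n$ matchings at once. In our market this reading is literal. When the description announces the menu, its state contains $m$ independently chosen matchings, any of which may turn out to be the outcome. A description that tracks a single tentative matching, as the traditional one does, has no room for them.

\appendix
\section{Complete Preference Lists}\label{app:complete}

GHT remark in a footnote that their construction can be carried out with complete lists. Here we prove the corresponding statement for ours. Appending the omitted institutions to each list would not suffice, because Step~(3) could recover the schedule by reading them. We interleave them instead.

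\begin{proposition}
If every applicant must list all $n$ institutions, then Theorem~\ref{thm:main} holds with memory bound $m(m-1)-n\log_2(n+1)=\Omega(n^2)$.
\end{proposition}

\begin{proof}
Keep the pairs and their priorities, and let $o$ be a leftover institution that ranks $i$ last. If $n$ is even, one more applicant and one more institution remain. Give them fixed lists that rank each other first, and put that institution last on all other lists. These two are matched in every stable matching, so we ignore them.

A paired applicant $d$ now follows each entry $\mu_t(d)$ with the other institution of the same pair, and lists $o$ after round $m$. The $t$th report of $i$ lists $H_t$, then $o$, then the rest in a fixed order.

Under this report, DA outputs $\mu_t$ with $i$ matched to $o$. Indeed, that matching is stable as before. By Theorem~\ref{thm:GS}, each paired applicant $d$ gets either $\mu_t(d)$ or an institution from an earlier round. These applicants fill the paired institutions, so $i$ gets $o$, and the induction in Lemma~\ref{lem:select} is unchanged.

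Step~(1) must read at least $2m-1$ entries from each paired applicant $d$. Otherwise, move $o$ up to position $2m-1$ on her list, just before $\mu_m(d)$. The menu is unchanged, so $i$ still gets $o$ under her $m$th report. But $d$ is rejected by her first $2m-2$ choices as before, and then proposes to $o$, where she outranks $i$. This is a contradiction.

Finally, consider the $2^{m(m-1)}$ schedules that share a fixed $\mu_m$. Their lists agree from position $2m-1$ onward. So the state after Step~(1), together with the number of entries read from each list, determines the output under every report of $i$, and hence the schedule. Those numbers can be chosen in at most $(n+1)^n$ ways, so there are at least $2^{m(m-1)}/(n+1)^n$ states.
\end{proof}

\end{document}
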